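\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{dsfont}

\newcommand{\one}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spanop}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
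\newtheorem{corollary}[theorem]{Corollary}

\title{Riesz spectra for convex polytopes with symmetric facets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 52B45}
\keywords{Riesz spectra, exponential systems, convex polytopes, equidecomposability}

\begin{document}

\begin{abstract}
We prove that every centrally symmetric convex polytope $\Omega\subset\R^d$ with centrally symmetric facets admits a Riesz basis of exponentials with real frequencies. Nothing is assumed about the lower-dimensional faces or the arithmetic of the vertices. The result contains the theorem of Debernardi and Lev on zonotopes and that of Grepstad and Lev on convex lattice polytopes. It applies to every convex polytope that is equidecomposable with a cube by translations, for example the regular $120$-cell.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $S\subset\R^d$ be a bounded measurable set of positive measure. A countable set $\Lambda\subset\R^d$ is a \emph{Riesz spectrum} for $S$ if the functions $e^{2\pi i\lambda\cdot x}$, $\lambda\in\Lambda$, form a Riesz basis of $L^2(S)$. Our convex polytopes have nonempty interior, and their \emph{facets} are the faces of dimension $d-1$.

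The first set without a Riesz spectrum was found by Kozma, Nitzan, and Olevskii \cite{KNO}. Ortega-Cerd\`a \cite{OC} and Wan \cite{Wan} showed that balls in dimension $d\geq2$ and triangles have none. Wan also excluded every convex polytope with a facet parallel to no other facet. Lee \cite{Lee} excluded the bounded infinite unions of separated intervals whose endpoints accumulate at one point. He observed that the obstruction can disappear when two parts of the boundary cancel after a translation \cite[Remark~8]{Lee}. These results raise the question of when such cancellation is enough to produce a basis.

In the positive direction, Kozma and Nitzan constructed Riesz spectra for finite unions of intervals \cite{KN15} and of axis-parallel boxes \cite{KN16}. Grepstad and Lev did so for bounded lattice multi-tiles \cite{GL14} (see also Kolountzakis \cite{Ko15}) and for bounded remainder sets \cite{GL18}. Extending work of Lyubarskii and Rashkovskii \cite{LR00}, they deduced that a centrally symmetric polytope with centrally symmetric facets has a Riesz spectrum if its vertices lie in a lattice \cite[Corollary~3]{GL14}. Debernardi and Lev \cite{DL22} removed the arithmetic condition for zonotopes, that is, for convex polytopes whose faces of \emph{all} dimensions are centrally symmetric.

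We show that neither additional hypothesis is needed for convex polytopes.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be a centrally symmetric convex polytope whose facets are centrally symmetric. Then $\Omega$ admits a Riesz spectrum.
\end{theorem}

For $d\leq3$ these polytopes are zonotopes, so the new cases have $d\geq4$. One example is the regular $120$-cell in $\R^4$, whose facets are dodecahedra. Its two-dimensional faces are regular pentagons, so it is neither a zonotope nor an affine image of a lattice polytope.

By a theorem of Lev and Matolcsi \cite{LM22}, a convex body has an orthogonal basis of exponentials exactly when it tiles by translations. For a Riesz basis, much weaker properties suffice.

\begin{corollary}\label{cor:main}
A convex polytope admits a Riesz spectrum if it can be cut into finitely many polytopes that can be rearranged by translations to form a cube. The same holds if it multi-tiles $\R^d$ by translations, whether or not the translations form a lattice.
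\end{corollary}

The proof has three parts. First, we fold $\Omega$ onto a torus and consider the level sets of the multiplicity function. Folding goes back to \cite{KN15,KN16}, where each level set receives its own basis. We do not require the individual level sets to have bases. Instead, we show that clusters of real frequencies can couple them through real matrix Fourier multipliers.

Second, we reduce the resulting vector-valued problem to a game played with finitely many subsets of the torus. A move translates or reflects one set, or replaces two sets by their intersection and union.

Third, we win this game by eliminating the facet directions one at a time, until only axis-parallel boxes remain. The number of cuts needed is far larger than the number of sets available to make them. We overcome this by making each cut with a very thin layer of a cutting set, so that the same set can be used many times.

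Section~\ref{sec:prelim} collects the results we quote and two analytic lemmas. Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:remarks} discusses the limits of the method.

\section{Preliminaries}\label{sec:prelim}

We identify sets and functions that agree almost everywhere, and write $e(x)=e^{2\pi ix}$. A set $\Lambda$ is a Riesz spectrum for $S$ exactly when $\varphi\mapsto\widehat\varphi|_\Lambda$ is an isomorphism from $L^2(S)$ onto $\ell_2(\Lambda)$. The dual of a lattice $L$ is denoted by $L^*$. We use three known results.
\begin{itemize}
\item[(K)] A finite union of axis-parallel boxes in $[0,1]^d$ has a Riesz spectrum contained in $\Z^d$ \cite[Theorem~2]{KN16}.
\item[(S)] For $n\geq2$ and $K>0$, there is a random lattice $\Gamma\subset\R^n$ of covolume $K$ such that $\sum_{\gamma\in\Gamma\setminus\{0\}}\Psi(\gamma)$ has mean $K^{-1}\int\Psi$ for every Borel function $\Psi\geq0$ \cite{Si45}.
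\item[(T)] If all nonzero vectors of $L^*\subset\R^d$ have length at least $\rho$, then $L$ contains $d$ linearly independent vectors of length at most $d/\rho$ \cite{Ba93}.
\end{itemize}

Let $X=\R^d/L$, with measure normalized by $|X|=1$. For a tuple $\cS=(S_1,\ldots,S_M)$ of measurable subsets of $X$, put
\[
\cH(\cS)=L^2(S_1)\oplus\cdots\oplus L^2(S_M)\subset L^2(X;\C^M).
\]
Let $\sigma$ be an antilinear involution of $\C^M$. We call $\cS$ \emph{solvable for $\sigma$} if there are $\sigma$-invariant subspaces $N_\lambda\subset\C^M$, $\lambda\in L^*$, such that
\begin{equation}\label{eq:N}
\cN=\{F\in L^2(X;\C^M):\widehat F(\lambda)\in N_\lambda\text{ for all }\lambda\in L^*\}
\end{equation}
is a complement of $\cH(\cS)$. A single set that is empty or has a Riesz spectrum in $L^*$ is solvable: take $N_\lambda=\{0\}$ on the spectrum and $N_\lambda=\C$ elsewhere.

The distance between two closed subspaces is the norm of the difference of their orthogonal projections. Closed subspaces $\cH$ and $\cN$ are complementary exactly when the distance from $\cH$ to $\cN^\perp$ is less than $1$ (see \cite{OC} or \cite[Lemma~2]{Lee}). Thus complementarity is an open condition in both subspaces.

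\begin{lemma}\label{lem:limit}
Let $\Phi_\eps$ be bounded invertible matrix Fourier multipliers whose symbols commute with $\sigma$. Suppose that $\Phi_\eps\cH(\cS)\to\cH(\cS')$ as $\eps\to0$. If $\cS'$ is solvable for $\sigma$, then so is $\cS$.
\end{lemma}

\begin{proof}
A complement $\cN$ of $\cH(\cS')$ is a complement of $\Phi_\eps\cH(\cS)$ for small $\eps$. If $\cN$ has the form \eqref{eq:N} with $\sigma$-invariant fibers, then so does $\Phi_\eps^{-1}\cN$.
\end{proof}

Let $\cQ_0$ be the space of polynomials in two variables $(z,u)$ of degree less than $M$, and let $R=\dim\cQ_0=M(M+1)/2$. Put $m_j=z^{M+1-j}u^{j-1}$ for $1\leq j\leq M$. Suppose that $p$ is an $R$-tuple of points of $\R^2$ at which interpolation from $\cQ_0$ is uniquely solvable. For a polynomial $w$, we write $w^p$ for $w$ minus its interpolant. The next lemma perturbs the interpolation nodes of Chung and Yao \cite{CY77}.

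\begin{lemma}\label{lem:nodes}
There are $q_1,\ldots,q_M\in\R^2$ such that, as $p$ varies, the matrices
\[
W(p)=\big(m_j^p(q_s)\big)_{s,j=1}^M
\]
cover a nonempty open set of real $M\times M$ matrices.
\end{lemma}

\begin{proof}
Let $\ell_0,\ldots,\ell_M$ be real affine functions defining lines of which no two are parallel and no three concurrent. Let $p_{ij}$ be their $R$ intersection points, and put
\[
w_i=\prod_{k\neq i}\ell_k,\qquad w_{ij}=\prod_{k\neq i,j}\ell_k.
\]
The polynomial $w_{ij}\in\cQ_0$ vanishes at every intersection point except $p_{ij}$, so interpolation at these points is uniquely solvable. Each $w_i$ vanishes at all of them. Its gradient is $w_{ij}(p_{ij})\nabla\ell_j$ at $p_{ij}$, and is zero at $p_{jk}$ when $j,k\neq i$. If the points move with velocities $\dot p_{ij}$, the derivative of $w_i^p$ is therefore
\[
-\sum_{j\neq i}t_{ij}w_{ij},\qquad t_{ij}=\nabla\ell_j\cdot\dot p_{ij}.
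\]
The $M(M+1)$ numbers $t_{ij}$ can be prescribed freely. For each $i$, the $M$ polynomials $w_{ij}$ are linearly independent. Hence, for generic $q_1,\ldots,q_M$, all the matrices $(w_{ij}(q_s))_{s,\,j\neq i}$ are invertible, and $p\mapsto(w_i^p(q_s))_{s,i}$ is a local diffeomorphism.

Finally, the leading forms of $w_0,\ldots,w_M$ are a basis of the forms of degree $M$. Thus the $m_j^p$ are independent linear combinations of the $w_i^p$, with coefficients that do not depend on $p$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:proof}

By \cite{DL22}, we may assume that $d\geq3$. After an affine change of variables, $\Omega=-\Omega$ and each hyperplane $x_i=\pm\frac14$ contains a facet. Facets other than the two in $x_d=\pm\frac14$ will be called \emph{lateral}. Let $\cD$ be the set of linear hyperplanes parallel to facets of $\Omega$, and let $\cD_0\subset\cD$ consist of the coordinate hyperplanes.

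Given a lattice $L$, put $A_t=\{l\in L:t+l\in\Omega\}$ and $f(t)=\#A_t$. Then $f$ is an even function on $X$. If $k$ and $k+M$ are its essential minimum and maximum, then
\[
f=k+\sum_{j=1}^M\one_{S_j},\qquad S_j=\{f\geq k+j\}.
\]
For a primitive vector $\nu\in L^*$, put
\[
Z_0=\{t\in X:\dist(\nu\cdot t,\Z)<\tfrac14\},\qquad Z=\{t\in X:\nu\cdot t\in(0,\tfrac12)+\Z\}.
\]
Translates of $Z$ are called \emph{slabs}. Every set $\{\nu\cdot t\in I\}$, where $I$ is an arc, has a Riesz spectrum in $L^*$. This follows from (K) by extending $\nu$ to a basis of $L^*$.

We first choose a lattice for which most level sets are slabs. The small discrepancy of polytopes for typical lattices is known from the work of Skriganov \cite{Sk98}; we prove the variant we need.

\begin{lemma}[Choice of the lattice]\label{lem:lattice}
For every $J\in\N$, there are a lattice $L\subset\Q^d$ and a primitive vector $\nu=(0,\ldots,0,Q)\in L^*$ with the following properties.
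\begin{enumerate}
\item[(i)] If $m$ of the sets $S_j$ differ from $Z_0$, then at least $2m+2J$ of them equal $Z_0$.
\item[(ii)] No nonzero polynomial of degree at most $M$ vanishes on any of the sets $A_t$.
\item[(iii)] The function $f$ has no nonzero period in $X$. For each lateral facet $F$, there is a ball in $Z$ on which $f$ is a constant plus the indicator of a half-space through the center with the same outer normal as $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1}.~A random lattice\\[1mm]
Let $Q\equiv1\pmod4$ be large, $K=Q^{1/(2d)}$, and $\delta=Q^{-2}$. Obtain $\Omega^+$ and $\Omega^-$ by moving each lateral facet outward and inward, respectively, by $4\delta$. Put $\psi^\pm=\one_{\Omega^\pm}*\delta^{-d}\chi(\cdot/\delta)$, where $\chi$ is a smooth probability density supported in the unit ball.

The function $\one_{\Omega^\pm}$ is a fixed smooth cutoff times a bounded number of indicators of half-spaces. By the M.~Riesz theorem, its Fourier transform is bounded in $L^p$, uniformly in $Q$, for each $1<p<\infty$. H\"older's inequality with $p$ close to $1$ gives $\|\widehat{\psi^\pm}\|_1=O(Q^{1/(8d)})$.

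Take $\Gamma\subset\R^{d-1}$ as in (S), choose $\vartheta$ uniformly in $\R^{d-1}/\Gamma^*$, and let
\[
L^*=\{(\gamma,Q(j+\gamma\cdot\vartheta)):\gamma\in\Gamma,\ j\in\Z\}.
\]
For $\gamma\neq0$, the number $\gamma\cdot\vartheta$ is uniform modulo $1$. Thus $KQ\sum_{\xi\in L^*\setminus\Z\nu}\Psi(\xi)$ has mean $\int\Psi$. By Markov's inequality, for large $Q$ there is a choice with
\begin{equation}\label{eq:random}
KQ\sum_{\xi\in L^*\setminus\Z\nu}|\widehat{\psi^\pm}(\xi)|<Q^{1/(4d)},\qquad \min_{\xi\in L^*\setminus\{0\}}|\xi|>Q^{1/d}.
\end{equation}

These conditions persist under small changes of the vectors $\xi_i$ in a basis $\xi_1,\ldots,\xi_{d-1},\nu$ of $L^*$; we continue to write $KQ$ for its covolume. We may therefore take the $\xi_i$ rational and impose two further open dense conditions. First, $\widehat{\one_\Omega}$ does not vanish at the generators $\xi_1,\ldots,\xi_{d-1},\xi_1+\nu$. Second, for each lateral facet $F$ and each of the finitely many $l\in L\setminus\{0\}$ with $|l|\leq\operatorname{diam}\Omega$, the set $F+l$ is coplanar with neither $F$ nor $-F$. For large $Q$, every lateral facet meets the preimage of $Z$, so these conditions give (iii).

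\medskip\noindent\textbf{Step 2}.~The multiplicity function\\[1mm]
Let $\mu(y)$ be the area of $\Omega\cap\{x_d=y\}$, and let $\alpha=\mu(\pm\frac14)>0$. Given $t\notin\partial Z_0$, move it by at most $2\delta$ in the last coordinate, without crossing $\partial Z_0$, to a point $t'$ with $\dist(t',\partial Z_0)>\delta$. Then
\[
\sum_{l\in L}\psi^-(t'+l)\leq f(t)\leq\sum_{l\in L}\psi^+(t'+l).
\]
In the Fourier series of either bound, the frequencies in $\Z\nu$ contribute
\[
K\sum_{j\in\Z}\int_{\R^{d-1}}\psi^\pm(x',t_d'+j/Q)\,dx'=K\sum_{j\in\Z}\mu(t_d+j/Q)+O(KQ\delta).
\]
The function $\mu-\alpha\one_{[-1/4,1/4]}$ is continuous and piecewise polynomial, so its Fourier transform decays quadratically. By Poisson summation, the last sum is a constant plus $\alpha\one_{Z_0}(t)+O(1/Q)$. Together with \eqref{eq:random}, this gives a constant $c$ with
\[
|f-c-\alpha K\one_{Z_0}|\leq Q^{1/(4d)}+1\quad\text{a.e.}
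\]
Hence $m=O(Q^{1/(4d)})$ and $M=\alpha K+O(Q^{1/(4d)})$, which proves (i). By (T), the lattice $L$ has $d$ independent vectors of length $O(Q^{-1/d})$. Since $MQ^{-1/d}\to0$, every $A_t$ contains an invertible affine image of $\{0,\ldots,M\}^d$. This proves (ii).
\end{proof}

We fix such a lattice. The value of $J$, which depends only on $\#\cD$, will be specified in the proof of Theorem~\ref{thm:main}.

\begin{proposition}[Reduction to the torus]\label{prop:reduction}
If $\cS=(S_1,\ldots,S_M)$ is solvable for coordinatewise complex conjugation, then $\Omega$ admits a Riesz spectrum.
\end{proposition}

\begin{proof}
\textbf{Step 1}.~A polynomial model\\[1mm]
Let $\cN$ be a complement as in \eqref{eq:N}, and let $r_\lambda$ be the codimension of $N_\lambda$. The spaces $N_\lambda$ are spanned by real vectors. By openness and compactness, we may assume that only finitely many distinct spaces occur, and that $N_\lambda$ is complementary to the span of the first $r_\lambda$ coordinate vectors.

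Choose $W_0$ in the open set of Lemma~\ref{lem:nodes} with nonzero leading principal minors, and factor it as $W_0=\mathsf L\mathsf U$ into lower and upper triangular matrices. Since $S_1\supset\cdots\supset S_M$, invertible upper triangular matrices preserve $\cH(\cS)$. We may therefore replace $N_\lambda$ by
\[
\mathsf U^{-1}\operatorname{diag}(\eps^{-1},\ldots,\eps^{-M})N_\lambda.
\]
As $\eps\to0$, this space tends to the kernel of the first $r_\lambda$ rows of $W_0$. For small $\eps$, it is thus the kernel of the first $r_\lambda$ rows of some invertible matrix $W(p_\lambda)$. Let $Y_\lambda\subset\R^2$ consist of $p_\lambda$ and $q_1,\ldots,q_{r_\lambda}$. Only finitely many distinct sets $Y_\lambda$ are needed.

Identify $\cQ=\cQ_0\oplus\spanop\{m_1,\ldots,m_M\}$ with $\cQ_0\oplus\C^M$. The operator
\[
F\longmapsto\big(\widehat F(\lambda)|_{Y_\lambda}\big)_{\lambda\in L^*}
\]
maps $L^2(X;\cQ)$ onto $\bigoplus_\lambda\C^{Y_\lambda}$. Its kernel is the graph of a bounded operator from $\cN$ to $L^2(X;\cQ_0)$. Consequently, its restriction $\Theta_0$ to $L^2(X;\cQ_0)\oplus\cH(\cS)$ is an isomorphism.

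\medskip\noindent\textbf{Step 2}.~Clusters of frequencies\\[1mm]
Let $\Delta$ be a fundamental parallelepiped of $L$. For $\varphi\in L^2(\Omega)$ and $\lambda\in L^*$,
\begin{equation}\label{eq:fibers}
\widehat\varphi(\lambda+\xi)=\int_\Delta e(-(\lambda+\xi)\cdot t)\,U_t(\xi)\,dt,\qquad U_t(\xi)=\sum_{l\in A_t}\varphi(t+l)e(-\xi\cdot l).
\end{equation}
Only finitely many sets $A$ occur as $A_t$ for $t\in\Delta$, and we discard those occurring on null sets. Put $\cU_A=\spanop\{e(-\xi\cdot l):l\in A\}$ and $n_A=\#A-k+R\in[R,R+M]$.

Give $z^iu^j$ the weight $i+\theta j$, where $\theta=1+1/(2M)$. List the monomials by increasing weight as $\pi_1,\pi_2,\ldots$, with weights $\kappa_1,\kappa_2,\ldots$. The first $R+M+1$ weights are distinct, the first $R$ monomials span $\cQ_0$, and $\pi_{R+j}=m_j$.

By Lemma~\ref{lem:lattice}(ii), the first $n_A$ Taylor coefficients of $U(z,u,0,\ldots,0)$ are independent functionals on $\cU_A$. Their common kernel has dimension $k-R$, which does not depend on $A$. As in \cite{Ko15}, we can choose $\omega_1,\ldots,\omega_{k-R}\in\R^d$ so that evaluation at these points is injective on each of these kernels. Indeed, we only have to avoid the zeros of finitely many nonzero real-analytic determinants. The space $\{U\in\cU_A:U(\omega_i)=0\text{ for all }i\}$ then has a basis $U_{A,1},\ldots,U_{A,n_A}$ with
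\[
U_{A,j}(z,u,0,\ldots,0)=\pi_j(z,u)+\text{terms of weight greater than }\kappa_{n_A}.
\]

By \eqref{eq:fibers}, sampling on $\bigcup_i(L^*+\omega_i)$ maps $L^2(\Omega)$ onto $\ell_2$. For each $\eta>0$, the formula
\[
U_t=\sum_{j\leq n_{A_t}}F_j(t)\,\eta^{-\kappa_j}U_{A_t,j}
\]
identifies the kernel of this map with $L^2(X;\cQ_0)\oplus\cH(\cS)$. Sample this kernel at the points
\[
\lambda+\xi_\eta(z,u),\qquad \lambda\in L^*,\quad (z,u)\in Y_\lambda,\qquad \xi_\eta(z,u)=(\eta z,\eta^\theta u,0,\ldots,0).
\]
For each of the finitely many points $(z,u)$,
\[
e(-\xi_\eta\cdot t)\,\eta^{-\kappa_j}U_{A_t,j}(\xi_\eta)\longrightarrow\pi_j(z,u)\qquad(\eta\to0),
\]
uniformly in $t$. By Parseval's identity, the second sampling operator converges in norm to a nonzero constant multiple of $\Theta_0$. It is therefore an isomorphism for small $\eta$, and the two families of frequencies together form a Riesz spectrum.
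\end{proof}

We now pass to the game. A \emph{configuration} is a finite tuple $\cT$ of subsets of $X$, called its \emph{sheets}. It is \emph{good} if $(\cT,-\cT)$ is solvable for $\sigma(z,z')=(\overline{z'},\overline z)$. There are three \emph{moves}:
\begin{itemize}
\item translate one sheet;
\item replace one sheet $T$ by $-T$;
\item \emph{sort} two sheets, that is, replace $(T,T')$ by $(T\cap T',T\cup T')$.
\end{itemize}
The initial configuration $\cT_0$ consists of the $m$ sets $S_j\cap Z$ with $S_j\neq Z_0$, together with $J$ copies of $Z$.

\begin{lemma}\label{lem:game}
Suppose that finitely many moves lead from $\cT_0$ to a configuration in which every nonempty sheet has a Riesz spectrum in $L^*$. Then $\Omega$ admits a Riesz spectrum.
\end{lemma}

\begin{proof}
The final configuration is good, because a Riesz spectrum for $T$ is also one for $-T$. We use Lemma~\ref{lem:limit} to go back through the moves. A translation by $v$ corresponds to the multipliers $e(-\lambda\cdot v)$ and $e(\lambda\cdot v)$ on a pair of conjugate coordinates. A reflection interchanges such a pair. For sorting, apply $(F,F')\mapsto(\eps F,F+F')$ to both halves of $(\cT,-\cT)$. Inspection of the fibers shows that the image of $\cH(T,T')$ tends to $\cH(T\cap T',T\cup T')$. All these symbols commute with $\sigma$, so $\cT_0$ is good.

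Now group $2m+2J$ of the copies of $Z_0$ in $\cS$ into pairs. On each pair, change coordinates from $(F_1,F_2)$ to $(F_1+iF_2,F_1-iF_2)$. This preserves $\cH(Z_0,Z_0)$ and turns complex conjugation into $\sigma$. Opposite translations turn the pair into $(Z,-Z)$.

Assign one pair to each $S_j\neq Z_0$, and apply
\[
(F,F_1,F_2)\longmapsto(F+F_1+F_2,\eps F_1,\eps F_2),
\]
which commutes with the involution. Since $Z$ and $-Z$ partition $X$ and $S_j=-S_j$, the image of $\cH(S_j,Z,-Z)$ tends to $\cH(X,S_j\cap Z,-(S_j\cap Z))$. We arrive at $(\cT_0,-\cT_0)$ together with copies of $X$ and $Z_0$, and this tuple is solvable. Thus $\cS$ is solvable, and Proposition~\ref{prop:reduction} applies.
\end{proof}

Let $\cD_0\subset\cE\subset\cD$. An \emph{$\cE$-polytope} is a convex polytope whose facets are parallel to members of $\cE$. An \emph{$\cE$-set} is a finite union of such polytopes or of their images in $X$. Moves preserve the class of $\cE$-sets. Let $\cP_\cE$ be the additive group generated by the indicators of $\cE$-sets in $X$. Let $\cI_\cE$ be its subgroup generated by the differences $\gamma G-G$, where $G\in\cP_\cE$ and $\gamma$ is a map $t\mapsto\pm t+v$. We always write
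\[
g=\sum_{T\in\cT}\one_T
\]
for the sum over the current configuration. The next lemma is where the symmetry of the facets is used.

\begin{lemma}\label{lem:class}
For $\cT_0$, there is $b\in\cP_{\cD_0}$ such that $b-g\in\cI_\cD$.
\end{lemma}

\begin{proof}
If a facet $F$ has center $c_F$, then $-F=F-2c_F$. For $x\in\partial\Omega$, let $O(x)$ be the smallest set containing $x$ that is closed under $z\mapsto-z$ and under the maps $z\mapsto z-2c_F$, $z\in F$. These maps take faces to faces. Up to sign, they preserve the position of a point relative to the barycenter of the smallest face containing it. Hence $O(x)$ is finite.

Choose an open axis-parallel cube $C$, centered at $0$, so that the cubes $z+C$, $z\in O(x)$, are disjoint and each meets only facets containing its center. Cover $\partial\Omega$ by finitely many of the resulting sets $O_i+C_i$, and put $V_i=(O_i+C_i)\setminus\bigcup_{j<i}(O_j+C_j)$. Then $V_i=-V_i$, and
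\begin{equation}\label{eq:paired}
(F\cap V_i)-2c_F=(-F)\cap V_i\quad\text{for every facet }F.
\end{equation}
Let $C_i^+=C_i\cap\{x_d>0\}$ and $\Omega_i=\Omega\cap V_i\cap(O_i+C_i^+)$. For each $z\in O_i$, translate $\Omega_i\cap(z+C_i)$ by $-z$, and add the indicators. By \eqref{eq:paired}, all jumps in directions outside $\cD_0$ cancel. The sum is therefore an integer combination of indicators of axis-parallel boxes.

Let $\Omega'$ be the union of the $\Omega_i$ and of the $\cD_0$-set $(\Omega\setminus\bigcup_iV_i)\cap\{x_d>0\}$. We have shown that the periodization of $\one_{\Omega'}$ lies in $\cP_{\cD_0}+\cI_\cD$. Let $\Omega''$ be the part of $\Omega$ lying over $Z$. Both $\{\Omega',-\Omega'\}$ and $\{\Omega'',-\Omega''\}$ partition $\Omega$, so $\Omega''\setminus\Omega'=-(\Omega'\setminus\Omega'')$. Hence the periodization $f\one_Z$ of $\one_{\Omega''}$ lies in $\cP_{\cD_0}+\cI_\cD$ as well. Finally, $g-f\one_Z\in\cP_{\cD_0}$.
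\end{proof}

Call a set \emph{small} if its diameter is less than one tenth of the shortest nonzero vector of $L$. We treat small subsets of $X$ as subsets of $\R^d$. A \emph{particle} $A$ is a small sheet. A \emph{hole} $B$ is a sheet $X\setminus B$ with $B$ small. Sorting a particle and a hole replaces $A$ and $B$ by $A\setminus B$ and $B\setminus A$; we call this \emph{annihilation}. To sort or annihilate in a given relative position means to translate one sheet, sort, and translate it back.

In the next two proofs, a \emph{fine subgroup} is $\Gamma=n^{-1}L/L$ with $n$ large. The proportion of a coset of $\Gamma$ that lies in a given $\cD$-set tends to its measure, uniformly in the coset. The convergence is also uniform over intersections of translates of two given $\cD$-sets.

\begin{lemma}[Making small polytopes]\label{lem:tools}
For every $n$ with $2n+4\leq J$, there is $\eps_0>0$ with the following property. Any $n$ prescribed particles and holes, each a $\cD$-polytope of diameter less than $\eps_0$, can be produced from $\cT_0$ by moves that involve at most $2n+4$ of its slabs.
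\end{lemma}

\begin{proof}
Call a finite family of $\cD$-sets $T_j$ a \emph{template} if no nonzero translation preserves all of them, and if each outer normal of a lateral facet occurs as an outer normal on a flat part of the boundary of some $T_j$. We first show that a template and $2n$ slabs produce any $n$ sufficiently small prescribed particles.

For each particle to be made and each lateral normal, choose a ball in which some $T_j$ is a half-space through the center with that normal. Since $\nu\cdot t$ is nonconstant on lateral hyperplanes, we may take these balls to have a common small radius $2r_0$ and disjoint images under $t\mapsto\nu\cdot t$. By compactness, there is $c>0$ such that
\[
\max_j|T_j\setminus(T_j-u)|\geq3c\qquad\text{whenever }\dist(u,0)\geq r_0\text{ in }X.
\]
Choose $\cD$-sets $T_j'\subset T_j$, at positive distance from $X\setminus T_j$, with $|T_j\setminus T_j'|<c$. Take $\eps_0$ smaller than $r_0$ and these distances.

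Let $\Pi$ be one of the prescribed polytopes, and fix $x_0\in\Pi$. Intersect two slabs to obtain the thin sheet $A=\{t:\nu\cdot t\in\nu\cdot\Pi\}$. For each facet of $\Pi$ with a lateral normal, place a point of that facet at the center of the corresponding ball. Sort $A$ with the corresponding template sheet, letting $A$ receive the intersection. This does not affect the other balls. Afterwards, $A$ coincides with $\Pi$ within distance $r_0$ of $x_0$. Do this for all $n$ polytopes.

Next take a fine subgroup $\Gamma$. For each such $A$, each $j$, and each $v\in\Gamma$ with $x_0+v\in T_j'$, sort $A+v$ with the $j$th template sheet, again letting $A$ receive the intersection. Template sheets only grow, so $\Pi$ survives. Suppose that a point $x\in A$ at distance at least $r_0$ from $x_0$ survives. For some $j$, at least $c\,\#\Gamma$ of the translations used take $x$ outside the original $T_j$. That sheet has therefore gained at least $c\,\#\Gamma$ points of the coset $x+\Gamma$.

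However, the gains in the first stage lie in boundedly many translates of the thin sheets. In the second stage, each point gained in a coset is a point lost from that coset by one of the sheets $A$. The total gain is at most $C\eps_0\#\Gamma$, with $C$ independent of $\eps_0$. For $\eps_0<c/C$, it follows that each $A$ ends as the prescribed $\Pi$.

The sets $S_j\cap Z$ in $\cT_0$ form a template by Lemma~\ref{lem:lattice}(iii). Indeed, a translation preserving a nonempty subset of $Z$ must fix $\nu\cdot t$ modulo $1$. If it preserves all these sets, it also preserves their reflections and $Z_0$, and hence $f$. Use this template and four slabs to make two small homothetic copies of $\Omega$. Each is a template, and so is its complement. Use the first to make the particles. Use the second to make the holes, by the same argument with all sheets complemented.
\end{proof}

\begin{lemma}[Absorption]\label{lem:absorb}
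Take finitely many sheets that are $\cD$-sets, two slabs, a cubical hole $B_1$, and a cubical particle $A_1$ with $|A_1|>2|B_1|$. Translations and sorts turn them into a subset of $A_1$, a set $\{\nu\cdot t\in I\}$ with $I$ an arc, and copies of $\emptyset$ and $X$.
\end{lemma}

\begin{proof}
Sorting the two slabs in a suitable position gives sets of measures $\theta$ and $1-\theta$, for any $\theta\in[0,\frac12]$. Add one of these to the given sheets so that their total measure is an integer $n$, and set the other aside.

Fix a fine subgroup $\Gamma$. To \emph{pour} $T$ into $T'$, sort $T+v$ with $T'$ successively for all $v\in\Gamma$, letting $T$ receive the intersection. This preserves the total number of points in each coset. Afterwards, on each coset, either $T$ is empty or $T'$ is full.

Pour all later sheets into the first, then into the second, and so on. If $\Gamma$ is fine enough, the first $n-1$ sheets become full and those after the $(n+1)$st become empty. In each coset, the $n$th misses, and the $(n+1)$st occupies, an arbitrarily small proportion. Pour the $(n+1)$st sheet into $X\setminus B_1$, which empties it. Then pour $A_1$ into the $n$th sheet and into $X\setminus B_1$, which fills both. Steps involving a nonexistent sheet are omitted.
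\end{proof}

We now prepare to eliminate one direction. Fix $\cE$ and $H\in\cE\setminus\cD_0$, and put $\cE'=\cE\setminus\{H\}$. Let $y$ be a linear functional with kernel $H$, called the \emph{height}. A \emph{patch} is a $(d-1)$-dimensional section of a small $\cE'$-polytope by a hyperplane parallel to $H$. A \emph{wall} is an integer combination of indicators of patches, modulo sets of zero area. Put
\[
a(w)=\int w,\qquad \|w\|=\int|w|.
\]
For $G\in\cP_\cE$, let $\partial G$ be its jump across hyperplanes parallel to $H$, namely the value below minus the value above. The wall of a sheet $T$ is $\partial\one_T$. No move increases the sum of $\|\partial\one_T\|$ over all sheets.

The map $\partial$ has kernel $\cP_{\cE'}$. It maps onto the group of walls, since a patch is the wall of the part of its polytope lying below it. Let the maps $\gamma:t\mapsto\pm t+v$ act on walls by $\gamma\partial G=\partial\gamma G$. In particular, the reflection $\iota:t\mapsto-t$ reverses the sign of $a$. We can now define
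\[
\beta(\gamma,w)=\gamma G-G\in\cP_\cE/\cI_{\cE'},\qquad\text{where }\partial G=w.
\]
This is independent of $G$ and additive in $w$, and
\begin{equation}\label{eq:cocycle}
\beta(\gamma'\gamma,w)=\beta(\gamma',\gamma w)+\beta(\gamma,w).
\end{equation}
Applying $\gamma$ to a sheet with wall $w$ changes the class of $g$ by $\beta(\gamma,w)$, while sorting does not change $g$. Let $\cB$ be the subgroup generated by all $\beta(\tau,w)$ with $\tau$ a translation. Note that $\partial$ is well defined on $\cP_\cE/\cI_{\cE'}$.

Let $P$ and $P'$ be finite formal disjoint unions of patches. A \emph{matching} $\phi:P\to P'$ is a bijection given by translations $\tau_i$ on the patches $P_i$ of a finite partition of $P$. Put $\beta(\phi)=\sum_i\beta(\tau_i,P_i)$. By \eqref{eq:cocycle}, this is additive under composition. Cutting along a fine grid formed by $d-1$ suitable coordinate directions shows:
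\begin{equation}\label{eq:pack}
\text{if }a(P)<a(P'),\text{ then }P\text{ can be matched with a part of }P'.
\end{equation}
The next lemma is Zylev's cancellation argument \cite{Zy65}, adapted to keep track of $\beta$.

\begin{lemma}\label{lem:zylev}
Suppose that $\zeta\in\cB$, $\partial\zeta=P'-P$, and $a(P)>0$. Then there is a matching $\phi:P\to P'$ with $\beta(\phi)=\zeta$.
\end{lemma}

\begin{proof}
Since $-\beta(\tau,w)=\beta(\tau^{-1},\tau w)$, we can write $\zeta=\sum_{i=1}^n\beta(\tau_i,P_i)$ with patches $P_i$ of area less than $a(P)/2$. Applying $\partial$ gives $P+\sum_i\tau_iP_i=P'+\sum_iP_i$. Hence there is a matching
\[
\phi:P\sqcup P_1\sqcup\cdots\sqcup P_n\longrightarrow P'\sqcup P_1\sqcup\cdots\sqcup P_n
\]
that acts as the identity on $P$ and as $\tau_i$ on $P_i$. It satisfies $\beta(\phi)=\zeta$.

By \eqref{eq:pack}, we can match $P_n\cap\phi^{-1}P_n$ with a part of $P\setminus\phi^{-1}P_n$. The involution that exchanges these two sets has $\beta=0$. Precomposing with it, we may assume that $\phi(P_n)\cap P_n=\emptyset$. Now replace $\phi$ by $\phi^2$ on $\phi^{-1}P_n$, and delete $P_n$ from both sides. This preserves $\beta(\phi)$, and induction on $n$ completes the proof.
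\end{proof}

Annihilation acts on walls by a simple local rule. At a point where only one of the two sets jumps, the wall passes to the other sheet if the point lies inside the other set. Otherwise it stays where it is. Where the two sheets have opposite walls, both walls disappear.

\begin{lemma}[Trimming]\label{lem:trim}
Let $y_0<y_1$. Let $A$ be a particle with no wall in $\{y\geq y_0\}$, and let $B$ be a hole with no wall. Assume that
\[
|A\cap\{y>y_1\}|<|B\cap\{y<y_1\}|,\qquad |B\cap\{y<y_0\}|<|A\cap\{y>y_0\}|.
\]
Then annihilations can remove $A\cap\{y>y_1\}$ and $B\cap\{y<y_0\}$, without changing $A\cap\{y<y_0\}$, $B\cap\{y>y_1\}$, or either wall.
\end{lemma}

\begin{proof}
Choose a lattice $\Gamma\subset\R^d$ on which $y$ is injective, so fine that both inequalities hold for the numbers of points in each coset. Annihilate $A$ with $B+v$ for the finitely many $v\in\Gamma$ with $y(v)>0$ for which they meet, in decreasing order of $y(v)$.

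In a given coset, let $\alpha_1>\alpha_2>\cdots$ and $\alpha_1'<\alpha_2'<\cdots$ be the heights of the points of $A$ and $B$. When $v$ is reached, no surviving pair has height difference greater than $y(v)$. Only the highest surviving point of $A$ and the lowest surviving point of $B$ can therefore be removed. Thus the $i$th points are removed exactly when both exist and $\alpha_i>\alpha_i'$.

By the hypotheses, $\alpha_i>y_1$ implies $\alpha_i'<y_1$, and $\alpha_i'<y_0$ implies $\alpha_i>y_0$. This gives the assertions about the sets. Nothing is removed near the wall of $A$, so neither wall changes at any step.
\end{proof}

Let $0<s\ll r$ and $\Sigma=[-r,r]^d$. A \emph{kit} for $(\cE,H)$ consists of two slabs and the following small sets.
\begin{itemize}
\item Two collections of \emph{registers}, called \emph{coarse} and \emph{fine}. Each has $2\,\#\cD+10$ particles of shape $\Sigma$, called \emph{stores}. Each also has a hole of shape $\Sigma\cap U$, called a \emph{knife}, for every half-space $U$ bounded by a member of $\cE'$.
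\item For each register of shape $\Pi$, a partner of shape $-\Pi$, which is a hole if the register is a particle, and conversely.
\item One spare hole and one spare particle of shape $\Sigma$.
\item Three sets of diameter at most $s$: axis-parallel cubes $A_1,B_1$ as in Lemma~\ref{lem:absorb}, and a particle $A_2$ that is an $\cE$-parallelepiped with two facets parallel to $H$.
\end{itemize}
The size of a kit is bounded in terms of $\#\cD$. Only $A_2$ has a wall, and its signed area is zero.

\begin{proposition}[Rearranging a wall]\label{prop:gather}
Given $a_0>0$ and a small $r>0$, the following holds for all sufficiently small $s$. Take a kit and any finite family of $\cE$-sets whose walls have total norm at most $a_0$. Translations and sorts lead to a state in which exactly one of these sheets has a nonzero wall $w=w^+-w^-$, and this sheet is a particle. From that state, translations and sorts can achieve the following.
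\begin{enumerate}
\item[(a)] Some sheet has a wall of signed area $a(w)/2$.
\end{enumerate}
If $a(w)=0$, there is also a matching $\phi_1$ from a part of $w^+$ to a part of $w^-$, with unmatched remainder $w_0\neq0$, such that either of the following can be achieved instead.
\begin{enumerate}
\item[(b)] For a prescribed part $w_2$ of $w_0$, the wall of some sheet is obtained from $w_2$ by cutting and translating.
\item[(c)] For a prescribed matching $\phi_2:w_0^+\to w_0^-$, none of the sheets has a wall, and the class of $g$ has changed by $\beta(\phi_1)+\beta(\phi_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1}.~Operations on registers\\[1mm]
We describe each register in its own coordinates. A store $A$, or a knife $B$, has \emph{thickness at most $h$} if, respectively,
\begin{gather*}
\Sigma\cap\{y<-h\}\subset A\subset\Sigma\cap\{y<h\},\\
\Sigma\cap U\cap\{y>h\}\subset B\subset\Sigma\cap U\cap\{y>-h\}.
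\end{gather*}
Applying Lemma~\ref{lem:trim} to a register and its partner gives any prescribed small thickness and creates no wall.

We call the wall of a register its \emph{load}, and call the register \emph{free} if its load is zero. Loads lie in $\{|y|\leq h\}$. We consider them up to translation, and they will have diameter at most $r/10$. Assume that all registers in a collection have thickness at most $h$, where $h/r$ is sufficiently small.

Place a store so that its zero level lies $3h$ above that of a knife. The load of either then lies at heights where the other has its full original shape. Suppose that one of them is free, and put the load of the other within distance $r/2$ of its center. Annihilation moves the whole load from a knife to a free store. In the other direction, it moves exactly the part of the load lying in $U$. Since $\partial U\neq H$, we can make $\partial U$ cut the load along any prescribed parallel hyperplane, or put the whole load in $U$. Afterwards both thicknesses are at most $4h$. These transfers give three operations on stores.

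\emph{Split.} A load is cut along a hyperplane parallel to a member of $\cE'$. One part moves to a knife and then to a free store.

\emph{Join.} Two stores hold $w_1$ and $w_2$, which lie on opposite sides of such a hyperplane. Assume that $w_1+w_2$ has diameter at most $r/10$ and that its heights lie in an interval of length $2h$. Move the loads to the two opposite knives, with the separating hyperplane on their boundaries. Position the knives so that their loads form $w_1+w_2$. Annihilate both with a free store centered near this load, whose zero level lies $12h$ above the higher of their zero levels. The knives do not overlap, so the store receives $w_1+w_2$.

\emph{Cancel.} Two stores hold opposite loads. Move one load to a knife, and annihilate the knife with the other store so that the loads coincide. Both become free.

Each operation leaves all knives free and multiplies the thickness bound by at most $100$. Below, every joined load either is a part of an earlier load or lies at a single height, so the height condition in Join holds.

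Given an $\cE'$-polytope $\Pi$, we can split a load successively along its facets, keep the outer parts in separate stores, and join them in reverse order. Thus we can \emph{take} the part lying in $\Pi$ into a separate store. If that part is zero, we can instead \emph{put} another load supported in $\Pi$ in its place. There are at most $2\,\#\cD$ outer parts, so the stores suffice.

\medskip\noindent\textbf{Step 2}.~Loading the coarse registers\\[1mm]
Apply Lemma~\ref{lem:absorb}. Only $A_2$ and the remaining part of $A_1$ can now have walls. Trim the coarse registers to thickness $s$. Place these two particles, with disjoint closures, inside a coarse knife at distance $O(s)$ from the origin, and annihilate. Then move the load to a store. We obtain a load $w$ of diameter $O(s)$, in registers of thickness $O(s)$. It is nonzero because it includes the wall of $A_2$.

The signed area of $w\one_{\{x_1<c\}}$ varies continuously from $0$ to $a(w)$ as $c$ increases. A single Split therefore gives (a).

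\medskip\noindent\textbf{Step 3}.~Passing from coarse to fine registers\\[1mm]
A load occupies finitely many heights. Suppose that the highest part $w'$ of the load of a coarse store $A$ is at height $y'$. Suppose also that the fine thickness $h$ is much smaller than $s$ and than the gaps between these heights. We move $w'$ to a fine store as follows.

Put $y_0=y'+h$, $y_1=y'+2h$, and $V=|A\cap\{y>y_1\}|$. If $V>0$, we remove this part of $A$ with the spare hole $B$. All material removed in this way lies in the thin layers of the coarse stores. Its total volume will be $O(s)$, so we will always have $V<|B|$.

The function $c\mapsto|B\cap\{y<c\}|$ has only finitely many values that it takes on an entire interval. If $V$ is one of them, first annihilate an arbitrarily small positive volume at the bottom of $B$ with the top of the spare particle. To do so, superpose interior points close to these two extreme heights. This lowers the exceptional values slightly and creates new ones only near $0$. We may thus assume that $V$ is not exceptional, and position $B$ so that
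\[
|B\cap\{y<y_0\}|<V<|B\cap\{y<y_1\}|.
\]
Lemma~\ref{lem:trim} now removes $A\cap\{y>y_1\}$.

Next place a free fine knife so that it contains $w'$ and has its zero level at $y'-2h$. Annihilation moves $w'$ to the knife and leaves the lower parts of the load unchanged. The knife now has thickness at most $4h$, and we move its load to a fine store. Repeating this procedure empties the coarse store of its load and at most doubles its thickness in total.

\medskip\noindent\textbf{Step 4}.~The order of the operations\\[1mm]
Assume that $a(w)=0$. Fix a patch $D$ of diameter at most $r/10$, independently of $s$, and put $\eps=a(D)/4$. Cut $w$ by hyperplanes $x_1=c$ into at most $1+\|w\|/\eps$ strips, each of norm at most $\eps$. Their signed areas add up to zero. We can therefore order them so that every partial sum lies in $[-\eps,\eps]$.

We accumulate a load inside $D$ in one fine store. For each strip in turn, take it into a separate coarse store. Move its parts, one height at a time, to the fine registers by Step~3. Using \eqref{eq:pack}, put them patch by patch into the unoccupied part of $D$. If the accumulated norm now exceeds $2\eps$, take and cancel positive and negative patches until it equals $2\eps$. This is possible by \eqref{eq:pack}, since the signed area is at most $\eps$ in absolute value. The norm never exceeds $3\eps<a(D)$, so there is always room.

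The cancellations define $\phi_1$. The final load is a rearrangement of the unmatched remainder $w_0$, and it is nonzero. For (b), take the patches that come from $w_2$ and put them into another fine store, in the same relative positions. For (c), take and cancel the pairs prescribed by $\phi_2$.

It remains to check that the thicknesses stay small. Since $\|w\|\leq a_0+1$, the number of coarse operations is bounded independently of $s$. The coarse thickness is therefore $O(s)$ throughout, and we choose $s$ accordingly. The list of fine operations may be very long. However, it is determined by $w$ and by $w_2$ or $\phi_2$, and does not depend on the fine thickness. We first make this list, and only then trim the fine registers to a sufficiently small thickness.

Finally, consider the change of $g$ in case (c). Partition $w$ into patches that are never cut during the process. Each translation of a sheet contributes the sum of the values of $\beta$ on the signed patches it carries. Suppose that $P\subset w^+$ is matched with $\tau P\subset w^-$. They cancel after total translations $\tau'\tau$ and $\tau'$, for some $\tau'$. By \eqref{eq:cocycle}, they contribute
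\[
\beta(\tau'\tau,P)-\beta(\tau',\tau P)=\beta(\tau,P).
\]
Summing over the pairs gives $\beta(\phi_1)+\beta(\phi_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We remove the directions in $\cD\setminus\cD_0$ in a fixed order. For each resulting pair $(\cE,H)$, we use three kits. At the end, we use one more pair $A_1,B_1$ and two more slabs. The numbers of particles, holes, and slabs required are bounded in terms of $\#\cD$. Choose $J$ large enough to supply them through Lemma~\ref{lem:tools}, and then choose $L$.

Take $N\in\N$ with $N\Z^d\subset L^*$. Let $a_0$ bound the total norm of the walls of $\cT_0$ in every direction; this bound persists under all moves. Choose $r$ so that all the required polytopes are small and have diameter less than $\eps_0$ and $1/N$. Then choose $s$ as in Proposition~\ref{prop:gather}, and make all these polytopes by Lemma~\ref{lem:tools}. With $b$ as in Lemma~\ref{lem:class}, we still have $b-g\in\cI_\cD$.

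Suppose that all sheets are $\cE$-sets and $b-g\in\cI_\cE$. We show how to obtain the same properties for $\cE'$. Each application of Proposition~\ref{prop:gather} uses a fresh kit and all sheets not reserved for later use.

Every map $t\mapsto-t+v$ is $\iota$ followed by a translation. By \eqref{eq:cocycle}, there is therefore a wall $w_*$ such that, in $\cP_\cE/\cI_{\cE'}$,
\begin{equation}\label{eq:defect}
b-g\in\beta(\iota,w_*)+\cB.
\end{equation}
Applying $\partial$ gives $a(\partial g)=2a(w_*)$. Translations and sorts preserve \eqref{eq:defect}, while reflecting a sheet with wall $w'$ replaces $w_*$ by $w_*-w'$. We may also cut $w_*$ and translate its pieces, because
\[
(\iota-1)(\tau-1)G=(\tau^{-1}-1)\iota G-(\tau-1)G\in\cB.
\]

Use the first kit to achieve (a), and reflect the resulting sheet. The reserved sheets have walls of signed area zero, so we now have $a(w_*)=0$ and $a(\partial g)=0$.

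Use the second kit to obtain $w_0$. The positive and negative parts of $w_*$, counted with multiplicity, have equal areas. By \eqref{eq:pack}, we may discard matched parts of them until these areas are less than $a(w_0^+)=a(w_0^-)$. Applying \eqref{eq:pack} again, we may assume that $w_*$ is a part of $w_0$. Achieve (b) for this part, and reflect the resulting sheet. We now have $b-g\in\cB$.

Use the third kit to obtain $w$, $\phi_1$, and $w_0$. The sheets still reserved are $\cE'$-sets, so $\partial g=w$. The element $\zeta=b-g-\beta(\phi_1)$ belongs to $\cB$ and satisfies $\partial\zeta=w_0^--w_0^+$. Lemma~\ref{lem:zylev} gives a matching $\phi_2:w_0^+\to w_0^-$ with $\beta(\phi_2)=\zeta$. After we achieve (c), no sheet has a wall and $b-g\in\cI_{\cE'}$. In particular, all sheets are $\cE'$-sets.

By induction, all sheets become $\cD_0$-sets. A last application of Lemma~\ref{lem:absorb} leaves copies of $\emptyset$ and $X$, a set $\{\nu\cdot t\in I\}$, and a finite union of axis-parallel boxes inside a cube of side $1/N$. By (K), the last set, if nonempty, has a Riesz spectrum in $N\Z^d\subset L^*$. Lemma~\ref{lem:game} completes the proof.
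\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
M\"urner \cite{Mu77} proved that a convex polytope is equidecomposable with a cube by translations if and only if it is centrally symmetric and has centrally symmetric facets. Gravin, Robins, and Shiryaev \cite{GRS12} proved that every convex polytope that multi-tiles by translations has these two symmetries. Theorem~\ref{thm:main} applies in both cases.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The spectrum constructed here lies in finitely many cosets of a lattice, but it need not be periodic. Each sorting move introduces a new small parameter through Lemma~\ref{lem:limit}, so the proof gives no useful Riesz bounds. We have treated only existence and have not addressed the converse of Theorem~\ref{thm:main}.

The moves never create a new facet direction. This is why Lemma~\ref{lem:class} needs an equivalence that uses only cuts parallel to the facets of $\Omega$, and why M\"urner's theorem cannot replace it. For a nonconvex polytope, an equidecomposition with a cube may use cuts in other directions. The present argument does not decide whether every such polytope in dimension $d\geq3$ admits a Riesz spectrum.

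\end{document}
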